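\documentclass[aps,prd,a4paper,nofootinbib,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vac}{\mathrm{in}}

\begin{document}

\title{Stress-Energy Tensor of the Quantized Massive Fields to All Orders in the Inverse Mass and in All Hadamard States}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Schwinger-DeWitt series for the stress-energy tensor of the massive scalar, spinor and vector fields is compared with the exact renormalized tensor in an arbitrary four-dimensional globally hyperbolic spacetime. It is proved that the series is the large-mass asymptotic expansion of the exact tensor in a suitable vacuum state. In the spatially flat Friedman-Robertson-Walker universe it coincides with the adiabatic (Zeldovich-Starobinsky) series at every order. For the spinor, vector and minimally coupled scalar fields the series also has a meaning that involves no choice of state: to every order in $1/m$ it gives the infimum of the averaged energy density over all Hadamard states. To the same accuracy, and uniformly in the state, the excess of the exact tensor over the series obeys the averaged dominant energy condition and, for spin 1/2 and 1, the averaged strong energy condition. As a consequence, no Hadamard state of sufficiently heavy spinor and vector fields can drive an exponential expansion for one Hubble time without a positive cosmological constant.
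\end{abstract}

\maketitle

\section{Introduction}

In Ref.~\cite{MS} Matyjasek and Sadurski calculated the leading term, $n=3$, of the Schwinger-DeWitt series
\be
T^{ab}_{[N]}=\sum_{n=3}^{N} m^{4-2n}\,T^{ab}_{(n)}
\label{series}
\ee
for the fields of spin 0, 1/2 and 1 in the spatially flat Friedman-Robertson-Walker (FRW) universe. Here $T^{ab}_{(n)}$ is a local curvature tensor with $2n$ derivatives of the metric~\cite{DeWitt,Avramidi}. They found that this term agrees with the adiabatic result of Kaya and Tarman~\cite{Kaya} for scalars, and with the result of the Zeldovich-Starobinsky method~\cite{ZS} for spinors and vectors. For scalars they also reported agreement at $n=4$. Taking the leading term as the source of gravity, they concluded that spinors and vectors cannot sustain an exponential expansion.

Later, del R\'io and Navarro-Salas~\cite{dRNS} proved that the adiabatic and Schwinger-DeWitt subtraction terms are equivalent for spinors. They checked the coincidence limits of the scalar and spinor two-point functions through the sixth adiabatic order, and argued that the agreement should persist. Fixed-order calculations are also available for charged scalars~\cite{Pla}, for the Proca field~\cite{Maranon} and in anisotropic universes~\cite{Kasner}.

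Agreement of two formal series does not tell us whether either of them approximates an expectation value. In Lorentzian signature the Schwinger-DeWitt expansion is usually treated formally, and it contains no reference to a state (see the discussion in Ref.~\cite{HackMoretti}). Rigorous expansions of this type are known for the resolvent of the wave operator with a complex spectral parameter in special classes of spacetimes~\cite{DangWrochna}. In the back reaction problem, however, one needs a real mass and a genuine state. One also needs to know whether another state could reverse the conclusions.

The known restrictions that apply to all states are the quantum energy inequalities. They have been established in general spacetimes for scalars~\cite{Fewster}, spinors~\cite{FewsterVerch,Dawson} and vectors~\cite{FewsterPfenning}, and there are versions that need no reference state~\cite{Absolute}. These bounds are finite but are not expected to be optimal. Their rapid decay with the mass has been analyzed in flat regions~\cite{Eveson}.

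In this paper we shall connect the two subjects. We prove that in every globally hyperbolic spacetime there is a vacuum state in which the exact tensor differs from (\ref{series}) by $O(m^{2-2N})$, for every $N$. From this we deduce that the equality found in Ref.~\cite{MS} holds at all orders for all three spins. We then prove, for the spinor, vector and minimally coupled scalar fields, that along any timelike curve
\be
\inf_{\Psi}\int f^{2}\,\langle T_{ab}\rangle_{\Psi}\,u^{a}u^{b}\,d\tau
=\int f^{2}\,T^{ab}_{[N]}\,u_{a}u_{b}\,d\tau+O(m^{2-2N}),
\label{main}
\ee
where $f$ is a real test function and $\Psi$ runs over all Hadamard states. Thus the Schwinger-DeWitt series is the complete large-mass expansion of the optimal quantum energy inequality. We are not aware of an earlier result of this kind in curved four-dimensional spacetimes.

Section II establishes the expansion in the vacuum state, and Sec.~III compares it with the adiabatic expansion. Equation (\ref{main}) and its dominant and strong versions are proved in Sec.~IV and applied to the semiclassical Einstein equations in Sec.~V. The limits of the results are discussed in Sec.~VI. The signature is $(-,+,+,+)$, Planck units are used, and square brackets around a two-point quantity denote its coincidence limit. In the estimates the geometry is fixed, $m\geq1$, and the constants do not depend on $m$ or on the state.

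\section{The Schwinger-DeWitt Approach}

Let $(M,g)$ be a smooth, oriented, globally hyperbolic four-dimensional spacetime with a spin structure. We consider the real scalar, Dirac and real vector fields,
\be
(-\Box+\xi R+m^{2})\phi=0,\qquad(\gamma^{a}\nabla_{a}+m)\psi=0,\qquad\nabla^{a}F_{ab}=m^{2}A_{b}.
\ee
Here $F=dA$, $\{\gamma^{a},\gamma^{b}\}=2g^{ab}$ and $\bar\psi=\psi^{\dagger}\beta$ with $\beta=i\gamma^{0}$. The classical stress-energy tensors are
\begin{align}
T_{ab}&=\nabla_{a}\phi\nabla_{b}\phi-\tfrac12g_{ab}\left((\nabla\phi)^{2}+m^{2}\phi^{2}\right)+\xi(G_{ab}+g_{ab}\Box-\nabla_{a}\nabla_{b})\phi^{2},\label{T0}\\
T_{ab}&=\tfrac12\left(\bar\psi\gamma_{(a}\nabla_{b)}\psi-\nabla_{(a}\bar\psi\,\gamma_{b)}\psi\right),\label{T12}\\
T_{ab}&=\mathcal M_{ab}+m^{2}\mathcal N_{ab},\label{T1}
\end{align}
where $\mathcal M_{ab}=F_{ac}F_{b}{}^{c}-\frac14g_{ab}F_{cd}F^{cd}$ and $\mathcal N_{ab}=A_{a}A_{b}-\frac12g_{ab}A_{c}A^{c}$.

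Let $P$ be any of the operators
\be
P^{(0)}=-\Box+\xi R,\qquad P^{(1/2)}=-\Box+\tfrac14R,\qquad P^{(1)}=-\delta_{a}^{b}\Box+R_{a}^{b},
\ee
and put $L=P+m^{2}$. Scalar quantities that appear in formulas for the vector field are taken at $\xi=0$. In a convex normal neighborhood let $\sigma$ be half the squared geodesic distance and
\be
\mathcal U_{N}(s;x,x')=\frac{e^{-\sigma/2s}}{(4\pi s)^{2}}\sum_{n=0}^{N}a_{n}(x,x')\,s^{n}.
\ee
The Hadamard-DeWitt coefficients $a_{n}$, in which we include the Van Vleck factor, are fixed by $[a_{0}]=1$ and the transport equations
\be
(\partial_{s}+P)\,\mathcal U_{N}=\frac{e^{-\sigma/2s}}{(4\pi s)^{2}}\,s^{N}Pa_{N}.
\label{transport}
\ee
They are smooth and satisfy $a_{n}(x,x')=a_{n}(x',x)^{\dagger}$, the adjoint being taken with the invariant fiber form~\cite{Symmetry}. The tensors in Eq.~(\ref{series}) are~\cite{DeWitt,Avramidi,BV}
\be
T^{ab}_{(n)}=\frac{(n-3)!}{16\pi^{2}\sqrt{|g|}}\,\frac{\delta I_{n}}{\delta g_{ab}},\qquad
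I_{n}=\int d^{4}x\sqrt{|g|}\times
\begin{cases}
[a^{(0)}_{n}] & \text{(scalar)},\\
-\tr[a^{(1/2)}_{n}] & \text{(spinor)},\\
\tr[a^{(1)}_{n}]-[a^{(0)}_{n}] & \text{(vector)}.
\end{cases}
\label{Tn}
\ee
For $n=3$ these are the tensors of Ref.~\cite{MS}, except that the neutral spinor considered there gives one half of the Dirac result.

The vacuum state is obtained by the deformation method of Fulling, Narcowich and Wald~\cite{FNW}. One can write $M=\mathbb R\times\Sigma$ and $g=\alpha(-dt^{2}+h_{t})$, where the slices $\Sigma_{t}$ are Cauchy surfaces~\cite{BernalSanchez}. Choose $t_{1}<t_{2}$ and a complete metric $h$ on $\Sigma$ with $h\geq h_{t}$ for $t_{1}\leq t\leq t_{2}$. Between these times interpolate convexly from $(1,h)$ to $(\alpha,h_{t})$, and switch on the scalar potential $\xi R$ smoothly. The interpolation only narrows the light cones. The new spacetime is therefore globally hyperbolic, ultrastatic for $t<t_{1}$, and identical to $M$ for $t>t_{2}$. The same deformation is used for all $m$.

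For $t<t_{1}$ one has $P=\partial_{t}^{2}+D$, where $D$ is the scalar Laplacian, the square of the spatial Dirac operator, or the sum of the Hodge Laplacians on functions and one-forms. It is nonnegative and essentially self-adjoint~\cite{Chernoff}. Define
\be
W_{\pm}=\frac{e^{\mp i\Omega(t-t')}}{2\Omega},\qquad\Omega=(D+m^{2})^{1/2}.
\label{Wpast}
\ee
Propagate this kernel, as a solution of $LW_{\pm}=0$ in both arguments, to $t>t_{2}$, and from there to the whole of $M$. The two-point functions of the in-vacuum are
\begin{gather}
\langle\phi\,\phi'\rangle_{\vac}=W^{(0)}_{+},\qquad
\langle A_{a}A_{b'}\rangle_{\vac}=W^{(1)}_{+\,ab'}+m^{-2}\nabla_{a}\nabla_{b'}W^{(0)}_{+},\nonumber\\
\langle\psi\,\bar\psi'\rangle_{\vac}=(m-\gamma^{a}\nabla_{a})W^{(1/2)}_{+},\qquad
\langle\bar\psi'\,\psi\rangle_{\vac}=-(m-\gamma^{a}\nabla_{a})W^{(1/2)}_{-},
\label{twopoint}
\end{gather}
where the spinor indices are not contracted. In the past these are the ground-state functions.\footnote{Positivity for the vector field can be checked as follows. For a test field $(f^{0},\mathbf f)$ put $(\varphi,\mathbf b)=(2\Omega)^{-1/2}\int e^{i\Omega t}(f^{0},\mathbf f)\,dt$, and split $\mathbf b$ into its longitudinal part and the orthogonal remainder $\mathbf b_{T}$. The smeared two-point function is $\|\mathbf b\|^{2}-\|\varphi\|^{2}+m^{-2}\|i\Omega\varphi-\mathrm{div}\,\mathbf b\|^{2}=\|\mathbf b_{T}\|^{2}+m^{-2}\|\Omega\mathbf b_{L}+i\,d\varphi\|^{2}$.} The identity $\nabla^{a}W^{(1)}_{+\,ab'}=-\nabla_{b'}W^{(0)}_{+}$ holds in the past, and hence everywhere by uniqueness in the Cauchy problem, so the vector field equation is preserved. The resulting states are Hadamard. The other Hadamard states are the states whose two-point functions differ from (\ref{twopoint}) by smooth functions~\cite{FNW,SahlmannVerch,FewsterPfenning}.

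We shall compare $W_{\pm}$ with the Schwinger-DeWitt parametrix $Z^{\pm}_{N}=\sum_{n=0}^{N}a_{n}G^{\pm}_{n}$. If $y$ denotes the normal coordinates of $x$ about $x'$ and $\omega=(m^{2}+\mathbf k^{2})^{1/2}$, then
\be
G^{\pm}_{n}=\left(-\frac{\partial}{\partial m^{2}}\right)^{n}\int\frac{d^{3}k}{(2\pi)^{3}\,2\omega}\,e^{\pm i(\mathbf k\cdot\mathbf y-\omega y^{0})}
=\frac{(2m^{2})^{1-n}}{8\pi^{2}}\,z^{n-1}K_{n-1}(z),
\label{Gn}
\ee
with $z=m(2\sigma\pm i0\,y^{0})^{1/2}$. The last expression also defines $G^{\pm}_{n}$ for negative $n$. For $\sigma>0$ the two signs give the same function, which is exponentially small in $m$, and
\be
G_{n}=\int_{0}^{\infty}\frac{ds}{(4\pi s)^{2}}\,s^{n}e^{-m^{2}s-\sigma/2s},\qquad
Z_{N}=\int_{0}^{\infty}ds\,e^{-m^{2}s}\,\mathcal U_{N}.
\label{proper}
\ee
As distributions in $y$ these functions satisfy the flat-space identities $(-\Box+m^{2})G_{n}=nG_{n-1}$ and $\partial_{a}G_{n}=-\frac12y_{a}G_{n-1}$. Together with the transport equations and the symmetry of $a_{n}$ they give
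\be
LZ^{\pm}_{N}=(Pa_{N})G^{\pm}_{N},\qquad L'Z^{\pm}_{N}=(P'a_{N})G^{\pm}_{N},
\label{defect}
\ee
where a primed operator is the transposed one acting at $x'$. Further, $|z^{\nu}K_{\nu}(z)|\leq C(1+|z|)^{\nu}$ for $\mathrm{Re}\,z\geq0$ and $\nu\geq1$. Hence, on compact sets,
\be
\|G^{\pm}_{n}\|_{C^{r}}\leq C\,m^{r+1-n}\quad(n\geq r+2),\qquad
[G_{n}]=\frac{(n-2)!}{16\pi^{2}m^{2n-2}}\quad(n\geq2).
\label{Gbound}
\ee

Let us call a kernel depending on $m$ and $N$ \emph{negligible} near a pair of points if, on a fixed neighborhood of the pair, its $C^{r}$ norm is $O(m^{-r})$ for every $r$ and all sufficiently large $N$. The right-hand sides of (\ref{defect}) are negligible. The basic estimate of this paper is that, for every $t$ and all $p,p'\in\Sigma_{t}$,
\be
\begin{split}
&W_{\pm}-Z^{\pm}_{N}\ \text{ is negligible near }(p,p),\\
&W_{\pm}\ \text{ is negligible near }(p,p')\ \text{ if }p\neq p'.
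\end{split}
\label{basic}
\ee
We prove it by advancing in short time steps, as Fulling, Sweeny and Wald did for the singularities at a fixed mass~\cite{FSW}. What has to be added is uniformity in $m$.

The uniformity comes from the energy estimate. In a chart and a local frame, consider the energy $\int(|\partial u|^{2}+m^{2}|u|^{2})$ of a solution of $Lu=f$ in a truncated light cone. The constant in the corresponding Gronwall inequality does not depend on $m$. Neither do the commutators of $L$ with coordinate derivatives. The advanced and retarded Green operators $E$ of $L$ and of its transpose therefore obey the local Sobolev bounds
\be
\|Ef\|_{H^{k+1}}\leq C_{k}\|f\|_{H^{k}}
\label{energy}
\ee
uniformly in $m$. This holds for $k\geq0$ and, by duality, for all integers $k$. Nonzero Cauchy data cost at most a power of $m$ depending on $k$.

We begin with a slice $t_{0}<t_{1}$. There the $a_{n}$ are independent of time and equal the heat coefficients of $D$. At $t=t'$ the time derivatives of $W_{\pm}$ and $Z^{\pm}_{N}$ both equal $\mp\frac i2\delta$, and
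\be
W_{\pm}\big|_{t=t'}=\int_{0}^{\infty}\frac{ds}{(4\pi s)^{1/2}}\,e^{-m^{2}s}\,e^{-sD}.
\ee
As $s\to0$, the kernel of $(4\pi s)^{-1/2}e^{-sD}$ has the asymptotic expansion $\mathcal U_{N}|_{t=t'}$ near the diagonal and is $O(s^{\infty})$ away from it, locally uniformly with all derivatives~\cite{Heat}. For $s\geq1$ it is locally bounded with all derivatives, since $D\geq0$. By Eq.~(\ref{proper}), the Cauchy data of the two kernels in (\ref{basic}) are negligible. The kernels depend on time only through $t-t'$, so the energy estimate in $x$, with $x'$ as a parameter, gives (\ref{basic}) at $t_{0}$.

Now fix a compact set $\mathcal K$ in the deformed spacetime. The set $\mathcal C=J^{-}(\mathcal K)\cap\{t\geq t_{0}\}$ is compact. We can therefore choose $\delta>0$ so that the past cone of height $\delta$ of any point of $\mathcal C$ lies in a convex normal neighborhood, and any two such cones that meet lie in a common one. Assume (\ref{basic}) for the points of $\mathcal C\cap\Sigma_{t}$. Take $p,p'\in\mathcal C$ on a later slice, at most $\delta$ later, and put $B=J^{-}(p)\cap\Sigma_{t}$ and $B'=J^{-}(p')\cap\Sigma_{t}$. Set
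\[
\mathcal R=W_{\pm}\ \text{ if }B\cap B'=\emptyset,\qquad\mathcal R=W_{\pm}-Z^{\pm}_{N}\ \text{ otherwise}.
\]
In both cases $L\mathcal R$ and $L'\mathcal R$ are negligible. Distinct points of one slice are spacelike separated, so $Z^{\pm}_{N}$ is negligible near any such pair. By the assumption, $\mathcal R$ is then negligible on a neighborhood of the compact set $B\times B'$.

Let $\theta$ be a smooth function of time that rises from 0 to 1 in a thin slab around $\Sigma_{t}$. For $f$ supported near $p$ let $Ef$ be the solution of $L^{T}Ef=f$ supported in the past of the support of $f$. Then
\be
f=L^{T}Yf+Qf,\qquad Yf=\theta Ef,\qquad Qf=(\theta L^{T}-L^{T}\theta)Ef.
\ee
The support of $Qf$ is close to $B$, and that of $Yf$ is close to the cone between $B$ and $p$. With the same construction near $p'$ one has
\be
\mathcal R(f,f')=\mathcal R(Qf,Q'f')+(L\mathcal R)(Yf,f')+(L'\mathcal R)(Qf,Y'f').
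\ee
The commutator in $Q$ is of the first order and does not contain $m$. By (\ref{energy}), $Y$ and $Q$ are bounded on each $H^{-k}$ uniformly in $m$. Consequently, for any $k$ and $r$ and all large $N$,
\be
|\mathcal R(f,f')|\leq C\,m^{-r}\,\|f\|_{H^{-k}}\|f'\|_{H^{-k}}.
\ee
For $k>r+2$ we may take for $f$ and $f'$ derivatives of delta functions of order up to $r$. Thus $\mathcal R$ is negligible near $(p,p')$, which is (\ref{basic}) on the later slice. Finitely many steps cover $\mathcal K$. This proves (\ref{basic}) in the deformed spacetime, and so in $M$ for $t>t_{2}$. The same step, run backward in $M$, covers the earlier times.

We turn to the stress-energy tensor. Let $\mathcal T^{ab}_{\Psi}(x,x')$ be the point-split form of (\ref{T0})--(\ref{T1}) in the state $\Psi$. After the differentiations the fibers at $x$ and $x'$ are identified by parallel transport or by means of any smooth tetrad; the choice will not affect the limit (\ref{ren}). For the vector and spinor fields in the in-vacuum one finds, respectively,
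\be
(\mathcal M_{ab}+m^{2}\mathcal N_{ab})W^{(1)}_{+}+\mathcal N_{ab}\nabla\nabla'W^{(0)}_{+},\qquad
\tfrac12\,\tr\,\gamma_{(a}(\nabla-\nabla')_{b)}\,\gamma^{c}\nabla_{c}W^{(1/2)}_{-}.
\label{split}
\ee
The factor $m^{-2}$ has disappeared because $\mathcal M_{ab}$ annihilates gradients. The spinor term linear in $m$ vanishes by chirality.

Replace $W_{\pm}$ by $Z_{N}$, take $\sigma>0$ and use (\ref{proper}). Integration by parts turns the explicit factor $m^{2}$ into $\partial_{s}$. The point-split operator with $m^{2}\to\partial_{s}$, applied to $\mathcal U_{N}$, gives
\be
\frac{e^{-\sigma/2s}}{(4\pi s)^{2}}\sum_{n=-2}^{N}b^{ab}_{n}(x,x')\,s^{n}.
\label{bn}
\ee
The $b^{ab}_{n}$ are smooth, independent of $m$, and independent of $N$ for $n\leq N-2$. The point-split tensor of $Z_{N}$ is thus $\sum_{n}b^{ab}_{n}G_{n}$. In the manner of DeWitt and Christensen~\cite{DeWitt,Christensen}, we subtract the terms whose proper-time integrals diverge at coincidence:
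\be
\langle T^{ab}\rangle_{\Psi}=\lim_{x'\to x}\Big(\mathcal T^{ab}_{\Psi}-\sum_{n=-2}^{1}b^{ab}_{n}G_{n}\Big).
\label{ren}
\ee
By (\ref{Gbound}) and (\ref{basic}) the limit exists and is smooth in every Hadamard state.

It remains to identify $[b^{ab}_{n}]$. We claim that
\be
[b^{ab}_{n}]=\frac{1}{\sqrt{|g|}}\,\frac{\delta I_{n+1}}{\delta g_{ab}}.
\label{ident}
\ee
Both sides are polynomials in the inverse metric, the curvature and its derivatives, and their coefficients do not depend on the signature. They are rational functions of the derivatives of the metric at a point, so it suffices to prove (\ref{ident}) for positive definite metrics. We may then work on a torus with an arbitrary Riemannian metric and use an eigenfunction argument familiar from the Euclidean theory (cf.\ Ref.~\cite{MorettiZeta}). Let $\mathcal B^{ab}(s)$ be the coincidence limit of the expression leading to (\ref{bn}), with the exact heat kernel in place of $\mathcal U_{N}$. Its small-$s$ expansion is $(4\pi s)^{-2}\sum[b^{ab}_{n}]s^{n}$.

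For the scalar field let $P\phi_{j}=\lambda_{j}\phi_{j}$ with normalized $\phi_{j}$, and let $T^{ab}_{j}$ be the tensor (\ref{T0}) of $\phi_{j}$ with $m^{2}=-\lambda_{j}$. Then $\mathcal B^{ab}=\sum_{j}e^{-s\lambda_{j}}T^{ab}_{j}$. First-order perturbation theory gives $\delta\lambda_{j}=-\int\sqrt g\,T^{ab}_{j}\delta g_{ab}$, understood as a sum over the eigenspace in the case of degeneracy. Therefore
\be
\delta\,\mathrm{Tr}\,e^{-sP}=s\int d^{4}x\sqrt g\;\mathcal B^{ab}\,\delta g_{ab},
\label{HF}
\ee
and (\ref{ident}) follows on comparing powers of $s$.

For the vector field the exact eigenforms $d\phi_{j}/\sqrt{\lambda_{j}}$ contribute $-e^{-s\lambda_{j}}\mathcal N^{ab}(d\phi_{j})$ to $\mathcal B^{ab}$. This cancels the scalar term in (\ref{split}). The harmonic forms contribute nothing. The eigenvalues of the remaining, coexact, forms are the nonzero stationary values of $\|dA\|^{2}/\|A\|^{2}$, and they obey the same formula for $\delta\lambda_{j}$ with the tensor (\ref{T1}). Their heat trace differs from $\mathrm{Tr}\,e^{-sP^{(1)}}-\mathrm{Tr}\,e^{-sP^{(0)}}$ by a topological constant. This proves (\ref{ident}) for spin 1.

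For the spinor field let $\gamma^{a}\nabla_{a}\psi_{j}=i\mu_{j}\psi_{j}$, so that $\lambda_{j}=\mu_{j}^{2}$, and let $T^{ab}_{j}$ be (\ref{T12}) with $\bar\psi=\psi_{j}^{\dagger}$. Equation (\ref{split}) gives $\mathcal B^{ab}=\sum_{j}e^{-s\lambda_{j}}\,i\mu_{j}T^{ab}_{j}$. The variation formula of Bourguignon and Gauduchon~\cite{BG} reads $\delta(i\mu_{j})=-\frac12\int\sqrt g\,T^{ab}_{j}\delta g_{ab}$. Hence $\delta\lambda_{j}=i\mu_{j}\int\sqrt g\,T^{ab}_{j}\delta g_{ab}$, and (\ref{HF}) holds with the opposite sign, as required by (\ref{Tn}). This completes the proof of (\ref{ident}).

Finally, write $W_{\pm}=Z^{\pm}_{N'}+(W_{\pm}-Z^{\pm}_{N'})$ in (\ref{ren}), with $N'$ much larger than $N$. The second part contributes a negligible amount. The first gives $\sum_{n=2}^{N'}[b^{ab}_{n}][G_{n}]$, which is evaluated by (\ref{Gbound}) and (\ref{ident}). We have thus proved that \emph{for the scalar field with any $\xi$, the spinor field and the vector field, and for every $N\geq3$,}
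\be
\langle T^{ab}\rangle_{\vac}=T^{ab}_{[N]}+O(m^{2-2N}),
\label{expansion}
\ee
\emph{uniformly on compact subsets of $M$, together with all derivatives.} The choice of the deformation affects only the remainder.\footnote{The prescription (\ref{ren}) differs from the usual conserved Hadamard prescription by a local tensor that is polynomial in $m^{2}$ and $\ln m$. Taking the divergence of (\ref{expansion}) shows that this tensor is conserved. The difference is therefore a finite renormalization of the cosmological constant, Newton's constant and the quadratic couplings.}

\section{The Adiabatic Approach}

Let $ds^{2}=-dt^{2}+a^{2}(t)\,d\mathbf x^{2}$ with a smooth positive $a$. A dot will denote $d/dt$, and
\be
H=\dot a/a,\qquad p=k/a,\qquad\omega=(m^{2}+p^{2})^{1/2},\qquad\kappa=m^{2}/\omega^{2}.
\ee
As the deformation of Sec.~II we simply make $a$ constant in the past.

Each bosonic mode is an oscillator with coordinate $q$, momentum $\Pi$ and Hamiltonian
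\be
\tfrac12\left(a^{-\nu}\Pi^{2}+a^{\nu}(\omega^{2}+\xi R)\,q^{2}\right).
\label{osc}
\ee
For the scalar $\nu=3$, and for the two transverse vector modes $\nu=1$. After $A_{0}$ is eliminated, the longitudinal mode has the Hamiltonian $\frac12(\omega^{2}\pi_{L}^{2}/m^{2}a+m^{2}aA_{L}^{2})$. The canonical transformation $q=\pi_{L}/m$, $\Pi=-mA_{L}$ brings it to the form (\ref{osc}) with $\nu=-1$. We introduce the Zeldovich-Starobinsky variables~\cite{ZS} by
\be
S+U=2\omega a^{\nu}\langle q^{2}\rangle,\qquad S-U=\frac{2\langle\Pi^{2}\rangle}{\omega a^{\nu}},\qquad V=\langle q\Pi+\Pi q\rangle.
\ee
Each helicity of the spinor field is a two-level system with the Hamiltonian $m\sigma_{3}\pm p\sigma_{1}$. In this case $(S,U,V)$ is the Bloch vector of the occupied solution, with the $S$ axis along the instantaneous lower level. For all the fields
\be
\dot S=\eta(wU-\zeta V),\qquad\dot U=wS+(2\omega+\zeta)V,\qquad\dot V=-\zeta S-(2\omega+\zeta)U,
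\label{ZS}
\ee
with $S^{2}-\eta(U^{2}+V^{2})=1$ and $(S,U,V)=(1,0,0)$ in the past. For bosons $\eta=1$ and $w=H(\nu-1+\kappa)$. For spinors $\eta=-1$ and $w=H\sqrt{\kappa(1-\kappa)}$. The function $\zeta$ equals $\xi R/\omega$ for the scalar and vanishes otherwise. The unrenormalized energy density is $(2\pi)^{-3}\int\varepsilon\,d^{3}p$, where
\be
\varepsilon=
\begin{cases}
\frac12\omega S+3\xi HV+\frac{3\xi H^{2}}{2\omega}(S+U) & \text{(scalar)},\\
-2\omega S & \text{(spinor)},\\
\omega S_{\nu=1}+\frac12\omega S_{\nu=-1} & \text{(vector)}.
\end{cases}
\ee

The adiabatic series is generated by iterating
\be
V=\frac{\dot U-wS}{2\omega+\zeta},\qquad U=-\frac{\dot V+\zeta S}{2\omega+\zeta},\qquad S=\sqrt{1+\eta(U^{2}+V^{2})},
\label{rec}
\ee
starting from $(1,0,0)$ and collecting terms by the number of time derivatives. One has $\dot\omega=-H(1-\kappa)\omega$ and $\dot\kappa=2H\kappa(1-\kappa)$. By induction, the term of order $j$ is $\omega^{-j}$ times a polynomial in $\kappa$, with an additional factor $\sqrt{\kappa(1-\kappa)}$ in the spinor $U$ and $V$. Only even orders occur in $S$ and $U$, and only odd orders in $V$. The term of order $2n$ in $\varepsilon$ is therefore a finite sum
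\be
\varepsilon_{n}=\omega^{1-2n}\sum_{l\geq0}c_{nl}\,\kappa^{l},
\label{epsn}
\ee
where the $c_{nl}$ are polynomials in $H$ and its derivatives.

The series truncated at order $j$ solves (\ref{ZS}) up to $O(\omega^{-j})$ and is exact in the past. The terms of (\ref{ZS}) that contain $2\omega$ are antisymmetric, and the other coefficients are bounded. The evolution operator is thus bounded on finite time intervals, uniformly in $k$ and $m$. Taking $j$ large one obtains $\varepsilon-\sum_{n\leq N}\varepsilon_{n}=O(\omega^{-1-2N})$. The adiabatically renormalized density is then
\be
\rho_{\rm ad}=\int\frac{d^{3}p}{(2\pi)^{3}}\,(\varepsilon-\varepsilon_{0}-\varepsilon_{1}-\varepsilon_{2})
=\sum_{n=3}^{N}\int\frac{d^{3}p}{(2\pi)^{3}}\,\varepsilon_{n}+O(m^{2-2N}).
\label{rhoad}
\ee

To compare it with (\ref{ren}), split the points at equal times by a comoving vector $\mathbf r$ and use the comoving tetrad. Then $\mathcal T^{00}_{\vac}$ is the Fourier transform $\tilde\varepsilon=(2\pi)^{-3}\int e^{ia\mathbf p\cdot\mathbf r}\varepsilon\,d^{3}p$, and
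\be
\langle T^{00}\rangle_{\vac}-\rho_{\rm ad}=\lim_{r\to0}\Big(\sum_{n=0}^{2}\tilde\varepsilon_{n}-\sum_{n=-2}^{1}b^{00}_{n}G_{n}\Big).
\label{diff}
\ee
By (\ref{Gn}), the transform of $\omega^{1-2n}\kappa^{l}$ is a multiple of $m^{4-2n}z^{n+l-2}K_{n+l-2}(z)$ with $z=mar$. Every term in (\ref{diff}) therefore has a small-$r$ expansion in powers of $r$ and $\ln r$ whose coefficients are polynomials in $m^{2}$ and $\ln m$. The limit is the constant term of this expansion, so it is such a polynomial. By (\ref{expansion}) and (\ref{rhoad}) it tends to zero as $m\to\infty$, and hence it vanishes identically.

Equations (\ref{expansion}) and (\ref{rhoad}) are thus asymptotic expansions of the same function, and their coefficients must agree. Integrating (\ref{epsn}), we conclude that \emph{for all three spins, any $\xi$ and every $n\geq3$,}
\be
T^{00}_{(n)}=\frac{1}{4\pi^{2}}\sum_{l}c_{nl}\,B\!\left(\tfrac32,\,n+l-2\right),
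\label{allorders}
\ee
where $B$ is the Euler beta function. Both series are conserved order by order. The pressures therefore agree when $H\neq0$ and, being polynomials in $H$ and its derivatives, they agree identically.

Equations (\ref{rec}) and (\ref{allorders}) give any term of the Schwinger-DeWitt tensor in this geometry without the coefficient $a_{n}$. For example, for the spinor field and constant $H$ the recursion yields
\be
\varepsilon_{3}=\frac{H^{6}\kappa(1-\kappa)}{512\,\omega^{5}}\left(1440-16480\kappa+52085\kappa^{2}-62062\kappa^{3}+25025\kappa^{4}\right),
\ee
and $T^{00}_{(3)}=-31H^{6}/20160\pi^{2}$. The same number will be obtained from (\ref{Tn}) in Sec.~V.

\section{The Energy Bounds}

In this section the field is the spinor, the vector or the scalar with $\xi=0$. For a Hadamard state $\Psi$ and $N\geq3$ define the excess
\be
\Theta^{ab}_{\Psi}=\langle T^{ab}\rangle_{\Psi}-T^{ab}_{[N]}.
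\ee
We shall prove three statements. In each of them $f$ is real, smooth and compactly supported, and the infimum is taken over all Hadamard states.

\emph{Along any smooth timelike curve with proper time $\tau$ and velocity $u^{a}$,}
\be
\inf_{\Psi}\int f^{2}\,\Theta^{ab}_{\Psi}u_{a}u_{b}\,d\tau=O(m^{2-2N}).
\label{WEC}
\ee
\emph{For the spinor and vector fields, in addition,}
\be
\inf_{\Psi}\int f^{2}\,\Theta^{ab}_{\Psi}\left(u_{a}u_{b}+\tfrac12g_{ab}\right)d\tau=O(m^{2-2N}).
\label{SEC}
\ee
\emph{For all three fields and any smooth future-directed timelike vector fields $u^{a}$ and $v^{a}$,}
\be
\inf_{\Psi}\int d^{4}x\sqrt{|g|}\,f^{2}\,\Theta^{ab}_{\Psi}u_{a}v_{b}=O(m^{2-2N}).
\label{DEC}
\ee
Equation (\ref{WEC}) is Eq.~(\ref{main}). The upper bounds follow from (\ref{expansion}) on choosing the in-vacuum. For the lower bounds, let colons denote the difference between the expectation values in $\Psi$ and in the in-vacuum. By (\ref{expansion}) it is enough to bound the corresponding averages of ${:}T^{ab}{:}$ from below by $-C_{r}m^{-r}$ for every $r$. A partition of unity $\sum\chi_{i}^{2}=1$ allows us to assume that the support of $f$ is as small as we wish.

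The main step is to show that a timelike observer finds almost no frequencies below $m/2$ in the in-vacuum. Let $x(\tau)$ be a future-directed timelike curve, and let $\mathcal W_{\pm}$ be a component of $W_{\pm}$ or of any of its derivatives. Let $\varphi(\tau,\tau')$ be smooth and supported in $J\times J$, where $J$ is a sufficiently short interval. Then, for every $r$,
\be
\left|\int d\tau\,d\tau'\,\varphi(\tau,\tau')\,e^{\pm i\lambda(\tau-\tau')}\,\mathcal W_{\pm}\big(x(\tau),x(\tau')\big)\right|\leq\frac{C_{r}}{(m+|\lambda|)^{r}}\qquad\text{for }\lambda\leq\frac m2.
\label{gap}
\ee

To see this, note that by (\ref{basic}) and integration by parts the difference $W_{\pm}-Z^{\pm}_{N'}$ contributes at most $Cm^{-r}(1+|\lambda|)^{-r}$ when $N'$ is large. For $Z^{\pm}_{N'}$ use the momentum integral (\ref{Gn}), taking the time axis of the normal coordinates along $u(\tau')$. The amplitudes and their derivatives are bounded by a fixed power of $\omega$. The phase is $\pm\Phi$, with
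\be
\Phi=\lambda(\tau-\tau')-\omega y^{0}+\mathbf k\cdot\mathbf y.
\ee
Since $\partial_{\tau}y=(1,\mathbf 0)+O(|\tau-\tau'|)$ and $|\mathbf k|\leq\omega$, on a short interval
\be
\partial_{\tau}\Phi\leq\lambda-\tfrac34\omega\leq-\tfrac16(\omega+|\lambda|).
\ee
The higher derivatives of $\Phi$ are $O(\omega)$. Each integration by parts in $\tau$ thus gains a factor $(\omega+|\lambda|)^{-1}$, and integration over $\mathbf k$ gives (\ref{gap}). The constants are uniform for a compact smooth family of curves.

For bosons we combine (\ref{gap}) with the argument of Refs.~\cite{Fewster,FewsterPfenning}. Let $X$ be a real linear combination of the field and its derivatives, with smooth coefficients polynomial in $m$. Put $\hat X(\lambda)=\int e^{i\lambda\tau}fX\,d\tau$. A Hadamard two-point function can be restricted to a timelike curve, and the restriction is of positive type~\cite{Fewster}, so $\langle\hat X\hat X^{\dagger}\rangle_{\Psi}\geq0$. The function ${:}X(\tau)X(\tau'){:}$ is smooth and symmetric. Therefore
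\be
\int f^{2}\,{:}X^{2}{:}\,d\tau=\frac1\pi\int_{-\infty}^{0}d\lambda\;{:}\hat X\hat X^{\dagger}{:}\;\geq\;-\frac1\pi\int_{-\infty}^{0}d\lambda\,\langle\hat X\hat X^{\dagger}\rangle_{\vac}\;\geq\;-C_{r}m^{-r}.
\label{square}
\ee
For future-directed timelike $u$ and $v$, the classical $T_{ab}u^{a}v^{b}$ is a positive definite quadratic form in $(\nabla\phi,m\phi)$ or in $(F,mA)$. Its matrix is smooth and independent of $m$. Taking the square root of this matrix, we write the form as a finite sum of terms $X^{2}$. This gives (\ref{WEC}). To obtain (\ref{DEC}), apply (\ref{square}) along the integral curves of $u$, absorb the positive Jacobian in $f^{2}$, and integrate over the curves. For the vector field, in the rest frame of $u$,
\be
T^{ab}\left(u_{a}u_{b}+\tfrac12g_{ab}\right)=\tfrac12(\mathbf E^{2}+\mathbf B^{2})+m^{2}A_{0}^{2}
\ee
is again a sum of squares, which gives (\ref{SEC}).

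For spinors we adapt the frequency splitting of Refs.~\cite{Mistry,Dawson}. We may take $u$ and $v$ to be unit vectors. Then
\be
T_{ab}u^{a}v^{b}=\tfrac12\big(e(u,v)+e(v,u)\big),\qquad
e(u,v)=\tfrac12u^{a}v^{b}\left(\bar\psi\gamma_{b}\nabla_{a}\psi-\nabla_{a}\bar\psi\,\gamma_{b}\psi\right).
\ee
Along an integral curve of $u$ choose a tetrad with $e_{0}=v$ and $e_{i}\cdot\nabla_{u}e_{j}=0$. The spin connection along the curve is a real combination of the Hermitian matrices $\gamma^{0}\gamma^{i}$, and it cancels between the two terms:
\be
e(u,v)=\tfrac i2\left(\psi^{\dagger}\partial_{\tau}\psi-\partial_{\tau}\psi^{\dagger}\,\psi\right).
\ee
Take $\beta$ diagonal, with entries $\beta_{A}=\pm1$. Let $\mu$ be $0$ or $m/2$, and put $\lambda_{A}=\mu\beta_{A}$ and $\hat\psi_{A}(\lambda)=\int e^{i\lambda\tau}f\psi_{A}\,d\tau$. The Parseval formula gives
\be
\int f^{2}\,{:}\big(e(u,v)-\mu\bar\psi\psi\big){:}\,d\tau=\sum_{A}\int\frac{d\lambda}{2\pi}\,(\lambda-\lambda_{A})\,{:}\hat\psi_{A}^{\dagger}\hat\psi_{A}{:}\,.
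\label{parseval}
\ee
The anticommutator does not depend on the state, so ${:}\hat\psi_{A}^{\dagger}\hat\psi_{A}{:}=-{:}\hat\psi_{A}\hat\psi_{A}^{\dagger}{:}$. Use this relation for $\lambda<\lambda_{A}$, and discard the expectation values in $\Psi$, which are then all nonnegative. The expression (\ref{parseval}) is at least
\be
-\sum_{A}\int_{\lambda_{A}}^{\infty}\frac{d\lambda}{2\pi}\,(\lambda-\lambda_{A})\langle\hat\psi_{A}^{\dagger}\hat\psi_{A}\rangle_{\vac}
-\sum_{A}\int_{-\infty}^{\lambda_{A}}\frac{d\lambda}{2\pi}\,(\lambda_{A}-\lambda)\langle\hat\psi_{A}\hat\psi_{A}^{\dagger}\rangle_{\vac}.
\ee
By (\ref{twopoint}), the first integral contains $W_{-}$ with $-\lambda\leq m/2$, and the second contains $W_{+}$ with $\lambda\leq m/2$. By (\ref{gap}) both are $O(m^{-r})$ for every $r$.

The choice $\mu=0$ and $v=u$ gives (\ref{WEC}). The choice $\mu=0$, applied to $e(u,v)$ along the curves of $u$ and to $e(v,u)$ along the curves of $v$, gives (\ref{DEC}). The Dirac equation implies ${:}T^{a}_{a}{:}=-m\,{:}\bar\psi\psi{:}$, so the choice $\mu=m/2$ and $v=u$ gives (\ref{SEC}). This completes the proof.

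Equation (\ref{DEC}) also shows in which states the Schwinger-DeWitt approximation is valid. Let $e_{\mu}$ be a smooth orthonormal frame on the support of $f$, and let $\bar\Theta_{\mu\nu}$ be the spacetime integral of $f^{2}$ times the frame component of $\Theta_{\Psi}$. Apply (\ref{DEC}) to the pairs $(e_{0},e_{0}\pm\frac12e_{i})$. Apply it also to $(e_{0}+\frac12e_{i},e_{0}\pm\frac12e_{j})$ and $(e_{0}-\frac12e_{i},e_{0}\mp\frac12e_{j})$, and add these two inequalities. One obtains lower bounds on $\bar\Theta_{00}\pm\frac12\bar\Theta_{0i}$ and $2\bar\Theta_{00}\pm\frac12\bar\Theta_{ij}$. Hence, \emph{in every Hadamard state,}
\be
|\bar\Theta_{\mu\nu}|\leq4\,\bar\Theta_{00}+C_{N}\,m^{2-2N}.
\label{control}
\ee
If the series reproduces the averaged energy density to some order, it reproduces all the averaged components to that order.

\section{The Back Reaction}

As in Ref.~\cite{MS}, we consider the semiclassical equations with vanishing renormalized quadratic couplings,
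\be
G_{ab}+\Lambda g_{ab}=8\pi\langle T_{ab}\rangle_{\Psi},
\label{semi}
\ee
and look for solutions with $a=e^{Ht}$. The quadratic terms would vanish for this metric in any case. The source is now the exact tensor of a spinor or vector field, and $\Psi$ is any Hadamard state. It need not be homogeneous or de Sitter invariant.

By symmetry $T^{ab}_{(n)}=-c_{n}H^{2n}g^{ab}$, and the numbers $c_{n}$ can be calculated on the unit four-sphere. Under a constant rescaling $I_{n}$ behaves as $(\text{length})^{4-2n}$, and the volume of the sphere is $8\pi^{2}/3$. The trace of (\ref{Tn}) then gives
\be
c_{n}=\frac{3\,(n-2)!}{32\pi^{2}}\,z_{n},
\ee
where $z_{n}=I_{n}/16\pi^{2}$ is the coefficient of $s^{n-2}$ in the corresponding heat trace. With the known spectra of spinors and of transverse vectors~\cite{Spectra}, the Euler-Maclaurin formula yields
\begin{align}
-\frac43\sum_{l\geq2}l(l^{2}-1)e^{-sl^{2}}&\sim-\frac{2}{3s^{2}}+\frac{2}{3s}-\frac{11}{90}-\frac{31}{1890}s-\frac{41}{7560}s^{2}+\dots,\\
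\frac12\sum_{l\geq1}l(l+3)(2l+3)e^{-s(l+1)(l+2)}&\sim\frac{1}{2s^{2}}-\frac1s+\frac{19}{30}-\frac{5}{63}s-\frac{11}{630}s^{2}+\dots
\end{align}
The first coefficients are listed in Table~\ref{tab}. The values of $c_{3}$ reproduce the parameter $\tau=8\pi c_{3}/3m^{2}$ of Ref.~\cite{MS}, after halving for the neutral spinor. The spinor value also agrees with the example in Sec.~III.

\begin{table}[h]
\begin{tabular}{|c|c|c|}\hline
 & $\pi^{2}c_{3}$ & $\pi^{2}c_{4}$\\ \hline\hline
Dirac field & $-31/20160$ & $-41/40320$\\
vector field & $-5/672$ & $-11/3360$\\ \hline
\end{tabular}
\caption{The first two coefficients of the energy density for the exponential scale factor.}
\label{tab}
\end{table}

Take $M$ to be the slab $0<t<1/H$, and suppose that (\ref{semi}) holds on at least one comoving worldline. On this worldline $\Theta^{ab}_{\Psi}=-\vartheta g^{ab}$, with the constant
\be
\vartheta=\frac{3H^{2}-\Lambda}{8\pi}-\sum_{n=3}^{N}c_{n}\frac{H^{2n}}{m^{2n-4}}.
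\ee
The integrand of (\ref{WEC}) is $f^{2}\vartheta$, and that of (\ref{SEC}) is $-f^{2}\vartheta$. The two estimates therefore bound $\vartheta$ from both sides. If lengths are measured in units of $1/H$, the slab, the worldline and $f$ can be fixed once and for all, and the mass becomes $m/H$. It follows that \emph{for $m\geq H$, whatever the Hadamard state,}
\be
\left|\frac{3H^{2}-\Lambda}{8\pi H^{4}}-\sum_{n=3}^{N}c_{n}\Big(\frac Hm\Big)^{2n-4}\right|\leq C_{N}\Big(\frac Hm\Big)^{2N-2},
\label{Friedman}
\ee
\emph{where $C_{N}$ depends only on $N$ and on the spin.}

Since $c_{3}<0$ for both fields, there is a pure number $M_{0}$ such that
\be
3H^{2}<\Lambda\qquad\text{whenever }m\geq M_{0}H.
\label{nogo}
\ee
For $\Lambda\leq0$ there is thus no exponential solution with $m\geq M_{0}H$ that lasts one Hubble time, in any Hadamard state. For $\Lambda>0$ every such solution expands more slowly than the classical one. These are the conclusions drawn in Ref.~\cite{MS} from the first term of the series, and we see that neither the higher orders nor the particle content of the state can change them.

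Only the strong inequality (\ref{SEC}) is needed for (\ref{nogo}), because
\be
\Lambda-3H^{2}=8\pi\,T^{ab}_{\rm total}\left(u_{a}u_{b}+\tfrac12g_{ab}\right),
\ee
and the averaged contribution of each heavy field to the right-hand side is positive. Hence (\ref{nogo}) holds with the same $M_{0}$ for any number of spinor and vector fields with masses $m_{i}\geq M_{0}H$. It also holds in the presence of classical matter that obeys the strong energy condition.

\section{Final remarks}

We have shown that the Schwinger-DeWitt tensor of the massive scalar, spinor and vector fields is the asymptotic expansion of an exact expectation value in every globally hyperbolic spacetime, Eq.~(\ref{expansion}). This explains why it agrees with the adiabatic tensor in the spatially flat FRW universe: the two series expand the same function of the mass, Eq.~(\ref{allorders}). For the spinor, vector and minimally coupled scalar fields the series also gives the lowest averaged energy density that any Hadamard state can have, Eq.~(\ref{main}). To all orders in $1/m$, whatever a state adds to it satisfies the averaged dominant energy condition.

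The results have some limits. The series is asymptotic, and nothing is claimed about its convergence. The constants in the estimates depend on the geometry and on the sampling function, and we have not evaluated them. In particular we have no numerical value for $M_{0}$, and (\ref{nogo}) says nothing about solutions with $H$ comparable to $m$ or larger. The stability of the exponential solutions has not been considered.

The scalar field with $\xi\neq0$ is covered by Secs.~II and III but not by Sec.~IV. Some such restriction is necessary, since for $\xi>0$ the averaged energy density has no state-independent lower bound even in Minkowski spacetime~\cite{Osterbrink}. Similarly, the worldline estimate (\ref{SEC}) has been proved only for spin 1/2 and 1. The massive scalar violates the strong energy condition already classically, and the known quantum bounds for it depend on the state~\cite{Kontou}. It would be of interest to find the state-dependent counterpart of (\ref{main}) for arbitrary curvature coupling.

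\begin{thebibliography}{99}

\bibitem{MS} J.~Matyjasek and P.~Sadurski, Phys. Rev. D \textbf{88}, 104015 (2013), arXiv:1309.0552.

\bibitem{DeWitt} B.~S. DeWitt, Phys. Rep. \textbf{19}, 295 (1975).

\bibitem{Avramidi} I.~G. Avramidi, \emph{Heat Kernel and Quantum Gravity} (Springer, Berlin, 2000).

\bibitem{Kaya} A.~Kaya and M.~Tarman, JCAP \textbf{1104}, 040 (2011), arXiv:1104.5562.

\bibitem{ZS} Ya.~B. Zeldovich and A.~A. Starobinsky, Sov. Phys. JETP \textbf{34}, 1159 (1972); see also L.~Parker and S.~A. Fulling, Phys. Rev. D \textbf{9}, 341 (1974).

\bibitem{dRNS} A.~del R\'io and J.~Navarro-Salas, Phys. Rev. D \textbf{91}, 064031 (2015), arXiv:1412.7570.

\bibitem{Pla} S.~Pla and E.~Winstanley, arXiv:2209.01079.

\bibitem{Maranon} F.~J. Mara\~n\'on-Gonz\'alez and J.~Navarro-Salas, arXiv:2310.11860.

\bibitem{Kasner} J.~Matyjasek, arXiv:1811.00993.

\bibitem{HackMoretti} T.-P. Hack and V.~Moretti, J. Phys. A \textbf{45}, 374019 (2012), arXiv:1202.5107.

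\bibitem{DangWrochna} N.~V. Dang and M.~Wrochna, arXiv:2012.00712.

\bibitem{Fewster} C.~J. Fewster, Class. Quantum Grav. \textbf{17}, 1897 (2000).

\bibitem{FewsterVerch} C.~J. Fewster and R.~Verch, Commun. Math. Phys. \textbf{225}, 331 (2002), math-ph/0105027.

\bibitem{Dawson} S.~P. Dawson and C.~J. Fewster, Class. Quantum Grav. \textbf{23}, 6659 (2006), gr-qc/0604106.

\bibitem{FewsterPfenning} C.~J. Fewster and M.~J. Pfenning, J. Math. Phys. \textbf{44}, 4480 (2003), gr-qc/0303106.

\bibitem{Absolute} C.~J. Fewster and C.~J. Smith, Ann. Henri Poincar\'e \textbf{9}, 425 (2008), gr-qc/0702056; C.~J. Smith, arXiv:0705.2203.

\bibitem{Eveson} S.~P. Eveson and C.~J. Fewster, J. Math. Phys. \textbf{48}, 093506 (2007), math-ph/0702074.

\bibitem{Symmetry} W.~Kami\'nski, arXiv:1904.03708, Theorem 1; for scalars, V.~Moretti, Commun. Math. Phys. \textbf{212}, 165 (2000).

\bibitem{BV} A.~O. Barvinsky and G.~A. Vilkovisky, Phys. Rep. \textbf{119}, 1 (1985).

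\bibitem{FNW} S.~A. Fulling, F.~J. Narcowich, and R.~M. Wald, Ann. Phys. (N.Y.) \textbf{136}, 243 (1981).

\bibitem{BernalSanchez} A.~N. Bernal and M.~S\'anchez, Commun. Math. Phys. \textbf{257}, 43 (2005).

\bibitem{Chernoff} P.~R. Chernoff, J. Funct. Anal. \textbf{12}, 401 (1973).

\bibitem{SahlmannVerch} H.~Sahlmann and R.~Verch, Rev. Math. Phys. \textbf{13}, 1203 (2001).

\bibitem{FSW} S.~A. Fulling, M.~Sweeny, and R.~M. Wald, Commun. Math. Phys. \textbf{63}, 257 (1978).

\bibitem{Heat} N.~Berline, E.~Getzler, and M.~Vergne, \emph{Heat Kernels and Dirac Operators} (Springer, Berlin, 1992), Chap.~2; for the localization on complete manifolds, J.~Cheeger, M.~Gromov, and M.~Taylor, J. Diff. Geom. \textbf{17}, 15 (1982).

\bibitem{Christensen} S.~M. Christensen, Phys. Rev. D \textbf{14}, 2490 (1976); \textbf{17}, 946 (1978).

\bibitem{MorettiZeta} V.~Moretti, J. Math. Phys. \textbf{40}, 3843 (1999).

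\bibitem{BG} J.-P. Bourguignon and P.~Gauduchon, Commun. Math. Phys. \textbf{144}, 581 (1992).

\bibitem{Mistry} C.~J. Fewster and B.~Mistry, Phys. Rev. D \textbf{68}, 105010 (2003), gr-qc/0307098.

\bibitem{Spectra} R.~Camporesi and A.~Higuchi, J. Geom. Phys. \textbf{20}, 1 (1996); M.~A. Rubin and C.~R. Ord\'o\~nez, J. Math. Phys. \textbf{25}, 2888 (1984).

\bibitem{Osterbrink} C.~J. Fewster and L.~W. Osterbrink, J. Phys. A \textbf{41}, 025402 (2008), arXiv:0708.2450.

\bibitem{Kontou} C.~J. Fewster and E.-A. Kontou, Phys. Rev. D \textbf{99}, 045001 (2019), arXiv:1809.05047.

\end{thebibliography}

\end{document}
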